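\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Amp}{Amp}
\def\C{\mathbb{C}}
\def\e{\varepsilon}

\begin{document}

\title[H\"older continuity of Monge-Amp\`ere potentials]{A short proof of the H\"older continuity of Monge-Amp\`ere potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demailly, Dinew, Guedj, Pham, Ko\l odziej and Zeriahi proved that, on a compact K\"ahler $n$-fold, the solution of a complex Monge-Amp\`ere equation with $L^p$ density is H\"older continuous of every exponent below $2/(nq+1)$, where $q$ is conjugate to $p>1$. We deduce this theorem in a few steps from Ko\l odziej's $L^\infty$ estimate, the comparison principle and Kiselman's minimum principle in $\C^n$. The proof works with suprema over balls and needs no curvature computation, flow or smooth approximation. It also gives the uniform version of the theorem and the version for big cohomology classes.
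\end{abstract}

\maketitle

\section{Introduction}

Consider a connected compact complex manifold $X$ of dimension $n$ with a K\"ahler form $\omega$, and put $dV=\omega^n/\int_X\omega^n$. Given a probability density $f\in L^p(dV)$, $p>1$, we are interested in the equation
\begin{equation}\label{eq:MA}
\MA(u)=f\,dV,\qquad \sup_X u=0,
\end{equation}
where $u$ is $\omega$-plurisubharmonic ($\omega$-psh) and $\MA(u)=(\omega+dd^cu)^n/\int_X\omega^n$. We write $q$ for the exponent conjugate to $p$.

Ko\l odziej showed that the solution is bounded \cite{K98} and later that it is H\"older continuous \cite{K08}, with an exponent depending on the manifold. An exponent depending only on $n$ and $p$ was found by Demailly, Dinew, Guedj, Pham, Ko\l odziej and Zeriahi \cite{DD+}. The purpose of this note is to give a simpler proof of their theorem. We keep their lettering.

\medskip
\noindent{\bf Theorem A.} {\it The solution $u$ of \eqref{eq:MA} is H\"older continuous of exponent $\alpha$ for every $0<\alpha<2/(nq+1)$.}
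\medskip

The proof in \cite{DD+} averages $u$ along the exponential map. It rests on Demailly's estimate for the complex Hessian of these averages \cite{De82,De94} and on an expansion of the averaging kernel. Later treatments such as \cite{LPT,GPTW} keep this regularization.

Other approaches have appeared recently. Hu and Zhou \cite{HZ} regularize by the twisted K\"ahler-Ricci flow and obtain, for $n\ge2$, the larger range $\alpha<2/(nq)$. Their argument is short, but it draws on Yau's theorem, long time existence for the flow, the parabolic form of Yau's second order estimate, the stability theorem of \cite{DZ} and $W^{2,p}$ estimates. Jin, Liu and Zhang \cite{JLZ} reach the optimal exponent $2/(nq)$. They start from a H\"older estimate of Xu, proved with the heat flow and envelopes. Both papers also report an announcement by McCleerey, based on a two-point maximum principle.

We do not recover these better exponents. Our aim is to prove Theorem A with less. We quote three classical results, listed in Subsection \ref{ss:classical}, and everything else is proved here. The argument comes from two observations.

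First, a change of chart distorts the radius of a small ball by a bounded factor. Take the supremum of $u$ over balls, and then its Legendre transform with slope $c$ in the logarithm of the radius. The bounded factor becomes an \emph{additive} error $O(c)$. The transforms computed in the various charts can therefore be glued by a maximum, with a loss of positivity $O(c)$. This replaces Demailly's Hessian estimate.

Second, suprema over balls of radius $\delta$ approach $u$ in $L^1$ only at the rate $\delta$, while the numerator $2$ in Theorem A comes from the rate $\delta^2$ of averages. Harnack's inequality bounds a supremum by an average over a larger ball, with an error controlled by whatever H\"older exponent is already known. Thus each exponent yields a better one, and starting from the exponent $0$ we obtain the whole range.

The constants are easy to follow, and this gives the uniform statement of \cite{DD+}. A family of compact K\"ahler manifolds has \emph{uniformly bounded geometry} if the diameters and the absolute values of the bisectional curvatures are bounded above, and the injectivity radii are bounded away from zero.

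\medskip
\noindent{\bf Theorem A*.} {\it Let $(X,\omega)$ range over a family of $n$-dimensional compact K\"ahler manifolds with uniformly bounded geometry, and let $0<\alpha<2/(nq+1)$. The $C^\alpha$ norm of the solution of \eqref{eq:MA} is bounded in terms of $n$, $p$, $\alpha$, the bounds on the geometry and an upper bound for $\|f\|_{L^p(\omega^n)}$.}
\medskip

Now let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. For a $\theta$-psh function $u$, let $\MA(u)$ be the non-pluripolar product $\langle(\theta+dd^cu)^n\rangle$ divided by the volume of the class \cite{BEGZ}. Inserting a weight in the proof of Theorem A gives the corresponding result of \cite{DD+} on the ample locus $\Amp(\theta)$.

\medskip
\noindent{\bf Theorem D.} {\it If the class of $\theta$ is big, the $\theta$-psh solution of \eqref{eq:MA} is locally H\"older continuous on $\Amp(\theta)$, of every exponent $0<\alpha<2/(nq+1)$.}
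\medskip

Several ingredients are borrowed. The Legendre transform of suprema over balls is due to Kiselman \cite{Ki78,Ki79}. The plan of bounding such a transform by a stability estimate, and then bounding the minimizing radius from below, is that of \cite{DD+}; see also \cite{BD}. Gluing by maxima goes back to Richberg \cite{Ri} and Demailly \cite{De92}. Suprema over balls in different charts were compared by B\l ocki and Ko\l odziej \cite{BK}. The closest earlier proof is \cite{K08}, where local regularizations are glued without a Legendre transform. Suprema are compared with averages in \cite{GKZ,Hi}. What we add is the use of the two observations above to obtain the full exponent from these tools.

Section \ref{s:prelim} contains three lemmas, from which Theorems A and A* are deduced in Section \ref{s:A} and Theorem D in Section \ref{s:big}. The Appendix, needed only for Theorem A*, checks that bounded geometry controls the constants.

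\section{Preliminaries}\label{s:prelim}

In this section $\theta$ represents a big class and $u$ is the $\theta$-psh solution of \eqref{eq:MA}. Put $V_\theta=\sup\{\varphi\in\PSH(X,\theta):\varphi\le0\}$. A $\theta$-psh function has \emph{minimal singularities} if it equals $V_\theta+O(1)$. For Theorem A one takes $\theta=\omega$; then $V_\theta=0$, and to have minimal singularities is to be bounded. We write $|E|=\int_EdV$, and $\|\cdot\|_\ell$ for the norm of $L^\ell(dV)$.

\subsection{Three classical results}\label{ss:classical}

\begin{enumerate}
\item[(I)] \emph{The $L^\infty$ estimate} (\cite{K98}; \cite[Theorems A and 4.1]{BEGZ} for big classes). Let $h\in L^\ell(dV)$, $\ell>1$, be a probability density. There is a unique $\theta$-psh function $w$ with $\MA(w)=h\,dV$ and $\sup_Xw=0$. It satisfies $V_\theta-M\le w\le V_\theta$, where $M$ depends only on $X,\omega,\theta,\ell$ and an upper bound for $\|h\|_\ell$.

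\item[(II)] \emph{The comparison principle} (\cite{BT,K03}; \cite[Corollary 2.3]{BEGZ}). If $\varphi$ and $\psi$ are $\theta$-psh with minimal singularities, then
$$\int_{\{\varphi<\psi\}}\MA(\psi)\le\int_{\{\varphi<\psi\}}\MA(\varphi).$$

\item[(III)] \emph{The minimum principle} \cite{Ki78}. Let $B\subset\C^n$ be a ball. If $H(z,\tau)$ is psh on $B\times\{\operatorname{Re}\tau>0\}$ and independent of $\operatorname{Im}\tau$, then $\inf_\tau H(\cdot,\tau)$ is psh on $B$ or identically $-\infty$.
\end{enumerate}

\subsection{Charts and regularization}\label{ss:charts}

Let $B_R\subset\C^n$ be the ball of radius $R$ about $0$. Fix holomorphic charts $z_j:U_j\to B_4$, $1\le j\le m$, onto $B_4$ and a constant $L\ge1$ such that, with $U_j(R)=\{|z_j|<R\}$:
\begin{itemize}
\item the sets $U_j(1)$ cover $X$;
\item on $U_j$, the $\omega$-length and the Euclidean length of a tangent vector differ by a factor at most $L$;
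\item on $U_j$ we have $\theta=dd^c\rho_j$, with $|\rho_j|\le L$ and $|\nabla\rho_j|\le L$.
\end{itemize}
We identify $U_j$ with $B_4$, where $v_j=u+\rho_j$ is psh. Let $d$ be the geodesic distance. For closed balls centered at a point of $U_j(3)$, and $t\le1$, the Euclidean ball of radius $t/L$ lies in the geodesic ball of radius $t$, and the geodesic ball of radius $t/L$ lies in the Euclidean ball of radius $t$.

Define
$$
u_t(x)=\sup_{d(x,y)\le t}u(y),\qquad
u_{c,\delta}(x)=\inf_{s>0}\big(u_{\delta e^{-s}}(x)+cs\big).
$$
Note that $u_t$ increases with $t$ and that $u\le u_{c,\delta}\le u_\delta\le 0$.

\begin{lemma}\label{lem:glue}
There is a constant $A=A(n,L)$ with the following property. For $0<\delta\le c\le1$ there is a $(\theta+Ac\,\omega)$-psh function $\Phi$ on $X$ such that
$$u_{c,\delta}-Ac\le\Phi\le u_{c,\delta}+Ac.$$
\end{lemma}

\begin{proof}
The function $\max_{|\xi|\le\delta}v_j(z+e^{-\tau}\xi)$ is upper semicontinuous on $B_3\times\{\operatorname{Re}\tau>0\}$ and is a supremum of psh functions, so it is psh. It does not depend on $\operatorname{Im}\tau$. Adding $c\operatorname{Re}\tau$ and applying (III), we see that
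$$
w_j(z)=\inf_{s>0}\Big(\max_{|\xi|\le\delta e^{-s}}v_j(z+\xi)+cs\Big)\ \ge v_j(z)
$$
is psh on $B_3$. In this formula, replacing $\rho_j(z+\xi)$ by $\rho_j(z)$ costs at most $L\delta\le Lc$. Passing from Euclidean to geodesic balls, or back, costs at most $c\log L$, as one sees by replacing $s$ with $s+\log L$. Hence, with $b=L+\log L$,
$$
u_{c,\delta}-bc\le w_j-\rho_j\le u_{c,\delta}+bc\qquad\text{on }U_j(3).
$$
Set
$$\Phi_j=w_j-\rho_j-bc|z_j|^2,\qquad \Phi(x)=\max\{\Phi_j(x):x\in U_j(3)\}.$$
We have $\Phi_j\le u_{c,\delta}-3bc$ where $|z_j|\ge2$, while every point lies in some $U_k(1)$, where $\Phi_k\ge u_{c,\delta}-2bc$. So $\Phi_j$ can be dropped from the maximum outside $U_j(2)$, and $\Phi$ is locally the maximum of a fixed set of the $\Phi_j$. Each of these satisfies $\theta+dd^c\Phi_j\ge-bc\,dd^c|z_j|^2\ge-Ac\,\omega$ for a suitable $A\ge2b$.
\end{proof}

\subsection{Suprema and averages}

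\begin{lemma}\label{lem:harnack}
There are functions $J_r\ge0$ on $\{u>-\infty\}$, increasing with $r\in(0,1]$, such that $\int_XJ_r\,dV\le Cr^2$ and
$$
u_t-u\le J_r+C\,\frac tr\,(u_r-u)+Ct\qquad\text{for }0<t\le r\le1.
$$
The constant $C$ depends only on $n,m,L$ and an upper bound for $\|u\|_1$.
\end{lemma}

\begin{proof}
Put $R=r/(3L)$, and let $\bar g(x)$ denote the average of a function $g$ over the Euclidean ball $B(x,R)$. Define
$$J_r=\sum_j\mathbf 1_{U_j(1)}\,(\bar v_j-v_j).$$
Each term is nonnegative and increases with $r$, since $v_j$ is subharmonic. Take a smooth $\chi\ge0$, supported in $B_2$ and equal to $1$ on $B_1$. Taylor's formula gives $|\bar\chi-\chi|\le CR^2$. Integrating with respect to Lebesgue measure, we get
$$
\int_{B_1}(\bar v_j-v_j)\le\int\chi\,(\bar v_j-v_j)=\int v_j\,(\bar\chi-\chi)\le Cr^2.
$$

The pointwise inequality is trivial if $Lt>R$, provided $C\ge3L^2$. Suppose $Lt\le R$. Let $x\in U_j(1)$, and let $S$ be the supremum of $v=v_j$ on $B(x,3R)$. If $d(x,y)\le t$, then $|x-y|\le Lt$, so
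$$B(x,R)\subset B(y,R+Lt)\subset B(x,3R).$$
The submean inequality on the middle ball gives
$$v(y)\le\lambda\bar v(x)+(1-\lambda)S,\qquad \lambda=(1+Lt/R)^{-2n}\ge1-6nL^2t/r.$$
Therefore $v(y)-v(x)\le J_r(x)+6nL^2(t/r)(S-v(x))$. It remains to note that $S-v(x)\le u_r(x)-u(x)+r$ and $u(y)-u(x)\le v(y)-v(x)+L^2t$.
\end{proof}

\subsection{Stability}

The next lemma is a form of the stability estimates of \cite{EGZ,GZ}. We prove it by the known device of an auxiliary equation; compare \cite{K03,GLZ,LPT,Da}.

\begin{lemma}\label{lem:stab}
Let $0<\gamma<1/(nq)$. There is a constant $C>0$ such that every $\theta$-psh function $\psi$ with $|\{\psi>u\}|\le1/C$ satisfies
$$\psi\le u+C\,|\{\psi>u\}|^\gamma.$$
\end{lemma}

\begin{proof}
Put $G=\{\psi>u\}$. An inequality between $\theta$-psh functions that holds almost everywhere holds everywhere, so we may assume $|G|>0$. Replacing $\psi$ by $\max(\psi,u)$, we may also assume that $\psi$ has minimal singularities.

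Define $\ell>1$ by $1/\ell=1/p+n\gamma$, and set $\e=(2\|f\|_p)^{1/n}|G|^\gamma$. Since $|G|$ is small, $\e\le1/2$. H\"older's inequality gives $\|\e^{-n}f\mathbf 1_G\|_\ell\le1/2$. Hence
$$h=\e^{-n}f\mathbf 1_G+\kappa$$
is a probability density for some constant $\kappa\in[1/2,1]$, and $\|h\|_\ell\le2$. Apply (I) to $h$ and to $f$. After subtracting a constant we obtain $w$ with $\MA(w)=h\,dV$ and $u-C\le w\le u$, where $C$ does not depend on $\psi$.

Let $\psi'=(1-\e)\psi+\e w$. Then $\MA(\psi')\ge\e^nh\,dV$, and $G'=\{\psi'>u\}$ is contained in $G$. By (II),
$$
\int_{G'}(f+\kappa\e^n)\,dV\le\int_{G'}\MA(\psi')\le\int_{G'}f\,dV.
$$
Thus $|G'|=0$, so $\psi'\le u$. Since $w\ge u-C$, this gives $\psi\le u+2C\e$.
\end{proof}

\section{Proofs of Theorems A and A*}\label{s:A}

\begin{proof}[Proof of Theorem A]
Here $\theta=\omega$. Fix $0<\alpha<2/(nq+1)$. Then $\alpha<1$, and we can choose $\gamma<1/(nq)$ with $(2-\alpha)\gamma>\alpha$. For $a\ge0$ consider the property
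\begin{equation}\tag{$H_a$}
u_t-u\le Ct^a\quad\text{on $X$, for some $C$ and all }0<t\le1.
\end{equation}
For $a>0$ it says that $u$ is H\"older continuous of exponent $a$. By (I), $(H_0)$ holds. We claim that, for $0\le a<\alpha$,
\begin{equation}\label{eq:step}
(H_a)\ \Longrightarrow\ (H_{a'}),\qquad a'=\frac{\alpha}{1+\alpha-a}.
\end{equation}
Since $0<\alpha-a'\le\alpha(\alpha-a)$, finitely many applications of \eqref{eq:step} give any exponent below $\alpha$. As $\alpha$ is arbitrary, the theorem follows.

Assume $(H_a)$. For small $r>0$ put
\begin{equation}\label{eq:scales}
c=r^\alpha,\qquad\delta=r^{1+\alpha-a}.
\end{equation}
Then $\delta\le\min(c,r)$ and $(\delta/r)\,r^a=c=\delta^{a'}$. The constants below do not depend on $r$. By Lemma \ref{lem:harnack} and $(H_a)$,
$$u_{c,\delta}\le u_\delta\le u+J_r+Cc.$$
Let $\Phi$ be given by Lemma \ref{lem:glue}. The function $\psi=\Phi/(1+Ac)$ is $\omega$-psh, and $|\psi-u_{c,\delta}|\le Cc$ because $u$ is bounded. Hence $\psi\le u+J_r+C_1c$, and
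$$
\big|\{\psi-(C_1+1)c>u\}\big|\le|\{J_r>c\}|\le Cr^{2-\alpha}.
$$
Lemma \ref{lem:stab} yields $\psi\le u+(C_1+1)c+Cr^{(2-\alpha)\gamma}$. By the choice of $\gamma$, it follows that
$$u_{c,\delta}<u+C_2c\quad\text{on }X.$$
Thus for each $x\in X$ there is $s>0$ such that
$$\big(u_{\delta e^{-s}}(x)-u(x)\big)+cs<C_2c.$$
Both terms on the left are nonnegative. Therefore $s<C_2$, and
$$u_{\delta e^{-C_2}}(x)-u(x)\le C_2c=C_2\delta^{a'}.$$
This holds for all small $\delta$, and $(H_0)$ covers the remaining radii. So $(H_{a'})$ holds.
\end{proof}

\begin{proof}[Proof of Theorem A*]
In the preceding proof the number of steps depends only on $n$, $p$ and the desired exponent. The manifold enters only through the numbers $m$ and $L$ of Subsection \ref{ss:charts}, which also bound $\int_X\omega^n$ above and below, and through the constant $M$ in (I). The Appendix shows that these three quantities are controlled by the bounds on the geometry.
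\end{proof}

\section{Big cohomology classes}\label{s:big}

\begin{proof}[Proof of Theorem D]
By \cite[Theorem 3.17]{Bo} there is a $\theta$-psh function $\psi_1$, smooth on the Zariski open set $\Omega=\Amp(\theta)$, such that $\theta+dd^c\psi_1$ dominates a positive multiple of $\omega$. By (I) we may assume $\psi_1\le u$. For $\eta>0$ small, $\psi_0=\psi_1+\eta u-1$ satisfies $\theta+dd^c\psi_0\ge\eta\omega$. The weight
$$W=u-\psi_0\ge1-\eta u\ge1$$
is locally bounded on $\Omega$. We replace $(H_a)$ by the following property: for some $N\ge1$,
\begin{equation}\tag{$H'_a$}
u_{te^{-NW(x)}}(x)-u(x)\le NW(x)\,t^a\qquad(x\in\Omega,\ 0<t\le1).
\end{equation}
This inequality persists when $N$ is increased. For $a>0$ it implies that $u$ is locally H\"older continuous of exponent $a$ on $\Omega$. Moreover $(H'_0)$ holds, since $u_t-u\le-u\le W/\eta$. With $\alpha$, $\gamma$ and $a'$ as in Section \ref{s:A}, it is therefore enough to show that $(H'_a)$ implies $(H'_{a'})$ for $0\le a<\alpha$.

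Take $c$ and $\delta$ as in \eqref{eq:scales}. For $x\in\Omega$, choose $s=NW(x)$ in the definition of $u_{c,\delta}(x)$, and apply Lemma \ref{lem:harnack} at $x$ with the radii $\delta e^{-s}\le re^{-s}$. Using $J_{re^{-s}}\le J_r$ and $(H'_a)$, we get
$$
u_{c,\delta}-u\le cNW+J_r+C\,\frac\delta r\,NWr^a+C\delta\le J_r+C_1cW\quad\text{on }\Omega.
$$
Let $\Phi$ be given by Lemma \ref{lem:glue}, and put $K=\max(A/\eta,\,C_1+A+1)$. Then
$$\psi=\frac{\Phi+Kc\,\psi_0}{1+Kc}$$
is $\theta$-psh, and on $\Omega$
\begin{equation}\label{eq:big}
(1+Kc)(\psi-u)=\Phi-u-KcW\le J_r-c.
\end{equation}
Since $|X\setminus\Omega|=0$, we obtain $|\{\psi>u\}|\le Cr^{2-\alpha}$. For small $r$, Lemma \ref{lem:stab} gives $\psi\le u+c$. The equality in \eqref{eq:big} then shows that $u_{c,\delta}<u+C_2cW$ on $\Omega$.

So for each $x\in\Omega$ there is $s>0$ with $u_{\delta e^{-s}}(x)-u(x)+cs<C_2cW(x)$. As before, $s<C_2W(x)$ and
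$$u_{\delta e^{-C_2W(x)}}(x)-u(x)\le C_2W(x)\,\delta^{a'}.$$
This holds for all $\delta$ below a threshold independent of $x$. Together with $(H'_0)$ it gives $(H'_{a'})$.
\end{proof}

\section*{Appendix}

We verify the standard facts used for Theorem A*. Here $\theta=\omega$, and a constant is called uniform if it depends only on $n$ and the bounds on the geometry.

\subsection*{Bounds for $m$ and $L$}
A two-sided bound on the bisectional curvature bounds the full curvature tensor. Given such a bound and a lower bound on the injectivity radius, every point is the center of a holomorphic coordinate ball of uniform radius in which $\omega$ is uniformly equivalent to the Euclidean metric; see \cite{TY} and \cite[Theorem 9 and its proof]{WY}. Rescale these balls to $B_5$. The unit ball of each chart contains a geodesic ball of uniform radius about its center. By the diameter bound and the Bishop-Gromov inequality, a uniformly bounded number of these unit balls cover $X$.

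On $B_5$ the Poincar\'e lemma gives a uniformly bounded real $1$-form $\sigma$ with $d\sigma=\omega$. Then $\bar\partial\sigma^{0,1}=0$, and H\"ormander's estimate gives a solution of $\bar\partial g=\sigma^{0,1}$ with a uniform $L^2$ bound. A fixed multiple $\rho$ of $\operatorname{Im}g$ satisfies $dd^c\rho=\omega$. Since $\Delta\rho$ is uniformly bounded, the interior estimates for the Laplacian bound $\rho$ in $C^1(B_4)$. Thus $m$ and $L$ can be taken uniform.

\subsection*{A bound for $M$}
By \cite[Theorem A]{DGG}, the constant $M$ in (I) depends only on $n$, $\ell$, a bound for $\|h\|_\ell$, and constants $\beta,C>0$ such that
\begin{equation}\tag{$*$}
\int_Xe^{-\beta\varphi}\,dV\le C\quad\text{for all }\varphi\in\PSH(X,\omega)\text{ with }\sup_X\varphi=0.
\end{equation}
We use the uniform form of Skoda's theorem \cite{Ze}: if $v\le0$ is psh on $B_4$ and $\sup_{B_2}v\ge-K$, then $\int_{B_2}e^{-\beta v}\le C$, with $\beta,C>0$ depending only on $n$ and $K$.

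Apply it to $\varphi+\rho_j-L$. A uniform lower bound for $\sup_{U_j(2)}\varphi$ then gives a uniform exponential integral on $U_j(2)$. If $U_k(1)$ meets $U_j(1)$, then $U_j(2)\cap U_k(2)$ contains a geodesic ball of radius $1/L$, so we also get a uniform lower bound for $\sup_{U_k(2)}\varphi$. Start from a set $U_j(1)$ in which $\varphi$ attains its maximum. Since $X$ is connected, every chart is reached in at most $m$ steps. This proves $(*)$ with uniform constants.

\end{document}
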